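\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of optimal regularity for the Signorini problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Guillen's theorem that solutions of the thin obstacle problem with variable coefficients are $C^{1,1/2}$ on each side of the hypersurface carrying the obstacle, when the hypersurface and the obstacle are $C^{1,\beta}$, $\beta>1/2$. The intermediate value theorem provides, at every scale, a nearby solution of the constant coefficient problem with the same free boundary point. One dyadic iteration then gives the sharp exponent.
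\end{abstract}

\section{Introduction}

This note concerns the interior regularity of the Signorini, or thin obstacle, problem. Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain and $M$ a hypersurface with no boundary in $\Omega$. Given $\phi:M\to\mathbb R$ and $g:\partial\Omega\to\mathbb R$, one minimizes
\begin{equation}\label{problem}
\int_\Omega \tfrac12\,a(x)\nabla u\cdot\nabla u+fu\,dx
\quad\text{over}\quad
\{u\in H^1(\Omega):\ u=g\text{ on }\partial\Omega,\ u\ge\phi\text{ on }M\cap\Omega\}.
\end{equation}
We give a new proof of the main theorem of Guillen \cite{G}.

\begin{theorem}\label{main}
Let $M$ and $\phi$ be $C^{1,\beta}$ with $\beta>1/2$, let $a$ be uniformly elliptic and $C^{1,\gamma}$ with $\gamma>0$, and let $f$ be H\"older continuous. Then, locally in $\Omega$, the minimizer of \eqref{problem} is $C^{1,1/2}$ up to $M$ from each side.
\end{theorem}

We may take $\beta<1$. About $a$ and $f$ we will only use that $a\in C^{0,\beta}$ and $f\in L^\infty_{\rm loc}$.

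For the Laplacian and a hyperplane, Caffarelli \cite{C} proved $C^{1,\alpha}$ regularity for a small $\alpha$, and Athanasopoulos and Caffarelli \cite{AC} reached $\alpha=1/2$. Almgren's frequency was brought to the problem in \cite{ACS,CSS}. The proof in \cite{G} first obtains every $\alpha<1/2$ by compactness, then shows that a truncated frequency is almost monotone, and concludes by a blow-up. Later proofs allow rougher coefficients. They use generalized frequency formulas \cite{GS}, Carleman estimates \cite{KRS}, or almost monotone Weiss energies together with epiperimetric inequalities \cite{JP,JPS}. The closest result to what we prove is that of R\"uland and Shi \cite{RS}, who already treat $C^{0,\beta}$ coefficients, by combining Andersson's linearization method \cite{An} with an epiperimetric inequality.

Here we only freeze the coefficients. Ordinarily this loses the endpoint, since a constant factor is lost at each scale. Solutions of the frozen problem do decay around their \emph{own} free boundary points with no such loss, but freezing the coefficients moves the free boundary. Our observation is that it can be moved back, by adding a small multiple of $|x_n|$ to the boundary data (Theorem \ref{approx}). As a result we need no almost optimal regularity, no epiperimetric inequality, and no monotonicity formula or blow-up for the variable coefficient problem. Besides linear theory, we assume only Caffarelli's $C^{1,\alpha}$ estimate for the Laplacian with zero obstacle on a hyperplane.

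The remaining ingredients are known, and we include their proofs. Section \ref{sec:holder} is Anzellotti's argument \cite{Anz}, which was adapted to thin obstacles in \cite{JP,JPS}. Lemma \ref{flatdecay} comes from \cite{AC,ACS}; to prove it we use the decomposition of Colombo, Spolaor and Velichkov \cite{CSV}, which Carducci \cite{Ca} applied to frequencies below $3/2$. Monotone families of solutions that separate like $t|x_n|$ are a standard tool in the study of generic regularity \cite{FR,FT}, but we have not seen them used for the present purpose.

\section{General discussion}\label{sec:general}

Let $\Pi=\{x_n=0\}$, $S_r=\partial B_r$ and $X^\pm=X\cap\{\pm x_n>0\}$. We write $[\,\cdot\,]_\mu$ for H\"older seminorms, and we use the \emph{averaged} norms
\[
\|V\|_X=\Big(\frac1{|X|}\int_X|V|^2\Big)^{1/2},\qquad
\osc(V;x,\rho)=\inf_{p\in\mathbb R^n}\|V-p\|_{B^+_\rho(x)} .
\]
Coefficient matrices are symmetric, with eigenvalues in $[\Lambda^{-1},\Lambda]$. Constants $C$ are \emph{universal}, that is, they depend only on $n,\beta,\Lambda$, unless we say otherwise.

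\begin{definition}
A function $u\in H^1(B)$ is an \emph{$(A,F)$-solution} in a ball $B$ if $u\ge0$ on $B\cap\Pi$ and
\[
\int_B(A\nabla u+F)\cdot\nabla\eta\ge0\qquad\text{for all }\eta\in H^1_0(B)\text{ with }u+\eta\ge0\text{ on }B\cap\Pi .
\]
It is \emph{normalized} if $B=B_1$ and $[A]_\beta$, $[F]_\beta$, $\|\nabla u\|_{B_1}$ are at most $1$. An $(I,0)$-solution is called \emph{flat}.
\end{definition}

Minimizing the energy gives a solution with the boundary values of any $H^1$ function that is nonnegative on $\Pi$. We will use the following invariances.
\begin{enumerate}
\item[(i)] A constant vector may be added to $F$, and $u-bx_n$ is an $(A,F+bAe_n)$-solution.
\item[(ii)] For $z\in\Pi$ and $r,m>0$, the function $u(z+rx)/(rm)$ is an $(A(z+r\,\cdot),F(z+r\,\cdot)/m)$-solution.
\item[(iii)] Given a point $z$, let $L=A(z)^{1/2}O$, with $O$ orthogonal and chosen so that $L$ preserves $\{x_n>0\}$. The substitution $x=Ly$ replaces $(A,F)$ by $(L^{-1}AL^{-T},L^{-1}F)$. It turns $A(z)$ into $I$ and $x_n$ into a multiple of $y_n$.
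\end{enumerate}

It suffices to prove Theorem \ref{main} for normalized solutions near the origin. Indeed, away from $M$ the theorem is the interior Schauder estimate. Near a point of $M$, write $M=\{x_n=\zeta(x')\}$ and set
\[
\Psi(y)=(y',y_n+\zeta(y')),\qquad J=(D\Psi)^{-1},\qquad \varphi(y)=\phi(y',\zeta(y')).
\]
Let $w\in C^{1,\beta}$ be a Newtonian potential with $-\Delta w=f$ near the point. Only the symmetric part of $a$ enters \eqref{problem}, so we take $a$ symmetric. As $\det J=1$, the function $u\circ\Psi-\varphi$ is an $(A,F)$-solution with
\[
A=J(a\circ\Psi)J^T\in C^{0,\beta},\qquad F=A\nabla\varphi+J(\nabla w\circ\Psi)\in C^{0,\beta},
\]
and (ii) makes it normalized. Since $\beta>1/2$, undoing these changes preserves $C^{1,1/2}$ on each side.

We use three classical results. For the first see \cite{C} or \cite[Section 3]{F}, and for the other two see \cite[Chapter 5]{GM}.

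\medskip\noindent\emph{Caffarelli's estimate.} There is $\alpha_0(n)\in(0,1)$ such that every flat solution $h$ in $B_1$ that is even in $x_n$ satisfies $\|h\|_{C^{1,\alpha_0}(B_{1/2}^+)}\le C\|h\|_{B_1}$.

\medskip\noindent\emph{Schauder's estimate.} Let $B=B_d(x)$ with $d\le1$, and let $[A]_\beta\le1$. Suppose $v\in H^1(B)$ solves $\dv(A\nabla v+G)=0$ either in $B$, or in $B^+$ with $v=0$ on $B\cap\Pi$. Then
$[\nabla v]_{\beta;B^+_{d/2}(x)}\le C(d^{-\beta}\|\nabla v\|_B+[G]_\beta)$.

\medskip\noindent\emph{Campanato's criterion.} Let $R,\rho_0\le1/2$ and $0<\mu<1$. If $\osc(V;x,\rho)\le K\rho^\mu$ for all $x\in B_R^+$ and $\rho\le\rho_0$, then $\|V\|_{C^{0,\mu}(B_R^+)}\le C(n,\mu,\rho_0)(K+\|V\|_{B_1})$.

\medskip
Section \ref{sec:holder} shows that $\nabla u$ is H\"older continuous on each side, with some small exponent. Section \ref{sec:family} constructs the flat approximation, Section \ref{sec:decay} iterates it, and Section \ref{sec:proof} passes from decay at the free boundary to Theorem \ref{main}.

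\section{H\"older continuity of the gradient revisited}\label{sec:holder}

\begin{lemma}\label{stab}
Let $u$ be an $(A,F)$-solution and $v$ an $(A',F')$-solution in $B$, with $u-v\in H_0^1(B)$. Then
\[
\|\nabla u-\nabla v\|_B\le\Lambda\|(A-A')\nabla u+F-F'\|_B .
\]
\end{lemma}

\begin{proof}
Test the inequality for $u$ with $\eta=v-u$ and the one for $v$ with $-\eta$. Their sum is
$\int A'\nabla\eta\cdot\nabla\eta\le\int((A-A')\nabla u+F-F')\cdot\nabla\eta$.
\end{proof}

Split a flat solution in $B_1$ into its even and odd parts in $x_n$, $h=h^e+h^o$. Odd test functions vanish on $\Pi$ and are admissible with either sign, so $h^o$ is harmonic. Even test functions show that $h^e$ is a flat solution.

\begin{lemma}\label{frozen}
If $A_0$ is constant and $h$ is an $(A_0,0)$-solution in a ball $B_r(x)$, then
\[
\sup_{B_{r/2}(x)}|\nabla h|+r^{\alpha_0}[\nabla h]_{\alpha_0;B^\pm_{r/2}(x)}\le C\|\nabla h\|_{B_r(x)} .
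\]
\end{lemma}

\begin{proof}
Use (iii), and cover by smaller balls that either miss $\Pi$ or are centered on it. In the former $h$ is harmonic, so by scaling we need only consider a flat solution in $B_1$. Let $m\ge0$ be its mean on $B_1\cap\Pi$. The trace and Poincar\'e inequalities give $\|h-m\|_{B_1}\le C\|\nabla h\|_{B_1}$. Since $h$ is superharmonic, it follows that $h\ge m-C_0\|\nabla h\|_{B_1}$ in $B_{3/4}$. If this lower bound is positive, $h$ is harmonic in $B_{3/4}$ and we are done. Otherwise $\|h\|_{B_1}\le C\|\nabla h\|_{B_1}$, and we apply Caffarelli's estimate to $h^e$ and the estimates for harmonic functions to $h^o$.
\end{proof}

\begin{theorem}\label{holder}
There is a universal $\alpha\in(0,\alpha_0]$ such that $\|\nabla u\|_{C^{0,\alpha}(B^\pm_{1/2})}\le C$ for every normalized solution $u$.
\end{theorem}

\begin{proof}
By symmetry we consider $x\in B_{1/2}^+$. For $r\le1/2$ put $\omega(r)=1+\|\nabla u\|_{B_r(x)}$, and let $h$ be the $(A(x),F(x))$-solution in $B_r(x)$ with the boundary values of $u$. Lemma \ref{stab} gives $\|\nabla u-\nabla h\|_{B_r(x)}\le Cr^\beta\omega(r)$. By (i) and Lemma \ref{frozen}, for $\theta\le1/2$,
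\begin{align}
\omega(\theta r)&\le C_0(1+\theta^{-n/2}r^\beta)\,\omega(r),\label{morrey}\\
\osc(\nabla u;x,\theta r)&\le C_0(\theta^{\alpha_0}+\theta^{-n/2}r^\beta)\,\omega(r).\label{camp}
\end{align}
Let $\delta=\alpha_0\beta/(2n)$. In \eqref{morrey} fix $\theta$ with $2C_0\le\theta^{-\delta}$. Then $\omega(\theta r)\le\theta^{-\delta}\omega(r)$ whenever $r^\beta\le\theta^{n/2}$, and iterating gives $\omega(r)\le Cr^{-\delta}$. In \eqref{camp} take instead $\theta=r^{\beta/n}$. For small $r$ this yields $\osc(\nabla u;x,r^{1+\beta/n})\le Cr^{2\delta}r^{-\delta}$. Campanato's criterion now applies with $\alpha=\delta/(1+\beta/n)$.
\end{proof}

Thus $u$ has one-sided normal derivatives on $\Pi\cap B_{1/2}$, and we can define
\[
\sigma_u=\tfrac12(\partial_n^-u-\partial_n^+u),\qquad
\Gamma(u)=\{z\in\Pi\cap B_{1/2}:\ u(z)=\sigma_u(z)=0\}.
\]
The field $A\nabla u+F$ is divergence free off $\Pi$, and the tangential derivatives of $u$ do not jump across $\Pi$. Hence
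\begin{equation}\label{jump}
\int(A\nabla u+F)\cdot\nabla\eta=2\int_\Pi A_{nn}\sigma_u\,\eta\qquad\text{for }\eta\in C_c^\infty(B_{1/2}),
\end{equation}
and the variational inequality becomes
\begin{equation}\label{compl}
u\ge0,\qquad\sigma_u\ge0,\qquad u\,\sigma_u=0\qquad\text{on }\Pi\cap B_{1/2}.
\end{equation}
In particular $\Gamma(u)$ contains the free boundary in $B_{1/2}$. For flat solutions in $B_1$, Lemma \ref{frozen} shows that \eqref{compl} holds on all of $\Pi\cap B_1$.

\section{A monotone family of flat solutions}\label{sec:family}

The following approximation is the main step of the proof.

\begin{theorem}\label{approx}
There is a universal $\kappa>0$ with the following property. Let $u$ be a normalized solution with $0\in\Gamma(u)$, and suppose $|A-I|\le\varepsilon$ and $|F|\le\varepsilon$ in $B_1$. Then there is a flat solution $h$ in $B_1$ such that
\[
0\in\Gamma(h)\qquad\text{and}\qquad\|\nabla u-\nabla h\|_{B_1}\le C\varepsilon^\kappa .
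\]
\end{theorem}

We look for $h$ among the flat solutions $h_t$ in $B_1$ with boundary values $u+t|x_n|$, $t\in[-1,1]$.

\begin{lemma}\label{family}
If $s<t$, then $\|\nabla h_t-\nabla h_s\|_{B_1}\le C(t-s)$ and $h_t-h_s\ge(t-s)|x_n|$ in $B_1$.
\end{lemma}

\begin{proof}
The function $v_t=h_t-t|x_n|$ is an $(I,t\nabla|x_n|)$-solution with boundary values $u$, so the first claim follows from Lemma \ref{stab}. For the second, let $\eta=\max(v_s-v_t,0)\in H^1_0(B_1)$. Test the inequality for $v_t$ with $\eta$, the one for $v_s$ with $-\eta$, and add:
\[
\int|\nabla\eta|^2\le(t-s)\int\nabla|x_n|\cdot\nabla\eta=-2(t-s)\int_\Pi\eta\le0 .
\]
So $\eta=0$, that is, $v_t\ge v_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
We may assume that $\varepsilon$ is smaller than a universal constant, since otherwise $h=0$ will do. Let $\rho=\varepsilon^{2/(n+4)}$, write $\langle v\rangle$ for the mean of $v$ over $B_\rho$, and define $c_n>0$ by $\langle|x_n|\rangle=c_n\rho$.

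By Lemma \ref{stab}, $\|\nabla u-\nabla h_0\|_{B_1}\le C\varepsilon$, so $\|\nabla h_t\|_{B_1}\le C$. Let $v$ be $u$ or one of the $h_t$. By Theorem \ref{holder} and Lemma \ref{frozen},
\[
v(x)=v(0)+p\cdot x-\sigma_v(0)|x_n|+O(|x|^{1+\alpha})
\]
for some $p\in\mathbb R^n$, with a universal bound on the error. Averaging,
\begin{equation}\label{mean}
\big|\langle v\rangle-v(0)+c_n\rho\,\sigma_v(0)\big|\le C\rho^{1+\alpha}.
\end{equation}
Since $0\in\Gamma(u)$, this gives $|\langle u\rangle|\le C\rho^{1+\alpha}$. Poincar\'e's inequality gives $|\langle u-h_0\rangle|\le C\rho^{-n/2}\varepsilon=C\rho^2$, so $|\langle h_0\rangle|\le C\rho^{1+\alpha}$ as well.

Now consider
\[
\psi(t)=h_t(0)-c_n\rho\,\sigma_{h_t}(0).
\]
The map $t\mapsto h_t$ is continuous in $H^1(B_1)$ and bounded in $C^{1,\alpha}(B^\pm_{1/2})$, so $\psi$ is continuous by the Arzel\`a--Ascoli theorem. By \eqref{mean} and the bound on $\langle h_0\rangle$,
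\[
|\psi(t)-\langle h_t-h_0\rangle|\le C_1\rho^{1+\alpha}.
\]
Put $\tau=C_1\rho^\alpha/c_n$, which is at most $1$ for small $\varepsilon$. Lemma \ref{family} gives
\[
\langle h_\tau-h_0\rangle\ge C_1\rho^{1+\alpha},\qquad\langle h_{-\tau}-h_0\rangle\le-C_1\rho^{1+\alpha}.
\]
Thus $\psi(-\tau)\le0\le\psi(\tau)$, and $\psi(t)=0$ for some $|t|\le\tau$. For this $t$ the numbers $h_t(0)$ and $c_n\rho\,\sigma_{h_t}(0)$ are equal, and by \eqref{compl} their product is zero. So both vanish, and $0\in\Gamma(h_t)$. Finally,
\[
\|\nabla u-\nabla h_t\|_{B_1}\le C(\varepsilon+\tau)\le C\varepsilon^{2\alpha/(n+4)}.\qedhere
\]
\end{proof}

\section{Decay estimates}\label{sec:decay}

At a point of $\Gamma(u)$ the gradient of $u$ is a multiple of $e_n$, and we now show that it is approached at the optimal rate.

\begin{theorem}\label{decay}
If $u$ is a normalized solution, $z\in\Gamma(u)$ and $r\le1/2$, then
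\[
\inf_{b\in\mathbb R}\|\nabla u-be_n\|_{B_r(z)}\le Cr^{1/2}.
\]
\end{theorem}

Let $E(u,r)=\inf_b\|\nabla u-be_n\|_{B_r}$. This is a seminorm in $u$, and the best $b$ is the mean of $\partial_nu$ over $B_r$. The point of the next lemma is that no constant appears on its right-hand side.

\begin{lemma}\label{flatdecay}
If $h$ is a flat solution in $B_1$ and $0\in\Gamma(h)$, then $E(h,\frac12)\le2^{-1/2}E(h,1)$.
\end{lemma}

\begin{proof}
By parity, $E(h,r)^2=\|\nabla h^e\|_{B_r}^2+E(h^o,r)^2$. Since $h^o$ is odd and harmonic, $E(h^o,r)=\|\nabla h^o-\nabla h^o(0)\|_{B_r}$, and expanding in homogeneous harmonic polynomials gives $E(h^o,r)\le rE(h^o,1)$. So we may assume that $h$ is even and nonzero, with $h(0)=|\nabla h(0)|=0$, and must show that $r^{-n-1}\int_{B_r}|\nabla h|^2$ is nondecreasing. This is a known consequence of \cite{AC,ACS}. We prove it to keep the note self-contained.

\emph{The frequency.} Let $D=\int_{B_r}|\nabla h|^2$, $H=\int_{S_r}h^2$ and $N=rD/H$. Apply the divergence theorem in $B_r^\pm$ to $h\nabla h$ and to $|\nabla h|^2x-2(x\cdot\nabla h)\nabla h$. There is no flux through $\Pi$, because $h$ vanishes on the relatively open set $\{\sigma_h>0\}$. We get
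\[
D=\int_{S_r}h\,\partial_rh,\qquad rD'=(n-2)D+2r\int_{S_r}(\partial_rh)^2 .
\]
Here $D,H>0$, since otherwise $h$ would vanish in $B_r$ and, by analyticity, everywhere. By differentiation and the Cauchy--Schwarz inequality,
\begin{equation}\label{freq}
rH'/H=n-1+2N,\qquad rD'/D\ge n-2+2N .
\end{equation}
Hence $N$ is nondecreasing, and by the equality case it is constant only if $h$ is homogeneous of degree $N$. In view of \eqref{freq}, it remains to show that $\lambda=N(0+)$ is at least $3/2$.

The first relation in \eqref{freq} and the bound $h=O(|x|^{1+\alpha_0})$ give $\lambda>1$. The same relation shows that the functions $h(rx)$, scaled to have unit norm in $L^2(S_1)$, stay bounded in $L^2_{\rm loc}(\mathbb R^n)$ as $r\to0$. By Caffarelli's estimate a subsequence converges, in $C^1_{\rm loc}$ of each closed half-space, to an even flat solution $k\ne0$. Its frequency is constantly $\lambda$, so $k$ is homogeneous of degree $\lambda$.

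\emph{The gap.} Suppose $1<\lambda<3/2$, and let
\[
Q_\mu(v,w)=\int_{S_1}\nabla_{S_1}v\cdot\nabla_{S_1}w-\mu(\mu+n-2)vw,\qquad Q_\mu(v)=Q_\mu(v,v).
\]
If $v$ is an even flat solution, homogeneous of degree $\mu$, Green's formula on the two hemispheres gives $Q_\mu(v,w)=2\int_{S_1\cap\Pi}\sigma_vw$. This is zero for $w=v$ and for $w=|x_n|$, and nonnegative for $w=k$. We use it for the solutions $k$, $-|x_n|$ and
\[
U=c\,\mathrm{Re}(x\cdot e+i|x_n|)^{3/2},\qquad c\ge0,\quad e\in S_1\cap\Pi .
\]
Since $\int_0^\pi\cos\frac{3\theta}2\cos\theta\,d\theta>0$, the vector $\int_{S_1}Ux$ is a fixed positive multiple of $ce$. Also $\int_{S_1}kx\in\Pi$ and $\int_{S_1}|x_n|x=0$. So we can choose $c,e$, and then $s\in\mathbb R$, so that $k-s|x_n|-U$ is orthogonal on $S_1$ to all affine functions. It then contains only spherical harmonics of degree at least $2$, and
\begin{align*}
0\le Q_{3/2}(k-s|x_n|-U)&\le Q_{3/2}(k-s|x_n|)\\
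&\le Q_\lambda(k-s|x_n|)=s^2Q_\lambda(|x_n|)\le s^2Q_1(|x_n|)=0 .
\end{align*}
Equality in the last two inequalities forces $k=s|x_n|$ on $S_1$ and $s=0$. This contradicts $k\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
The claim is trivial for $r$ above any universal radius. So by (ii) and (iii) we may assume $z=0$ and $A(0)=I$. Put
\[
m(r)=E(u,r)+r^{1/2}.
\]
Fix $r\le 1/2$ and let $b$ attain $E(u,r)$. Theorem \ref{holder} gives $|b|\le C$, so $G=F+bAe_n$ has $[G]_\beta\le C$. By (i) and (ii),
\[
\tilde u(x)=\frac{u(rx)-b\,rx_n}{r\,m(r)}
\quad\text{is a solution for}\quad
\tilde A(x)=A(rx),\quad\tilde F(x)=\frac{G(rx)-G(0)}{m(r)} .
\]
We have $\|\nabla\tilde u\|_{B_1}\le1$ and $0\in\Gamma(\tilde u)$. Both $\tilde A-I$ and $\tilde F$ vanish at the origin and have $C^{0,\beta}$ seminorm at most $\varepsilon=Cr^{\beta-1/2}$. Thus $\tilde u$ is normalized when $r\le r_0$, with $r_0$ universal. Let $h$ be the flat solution that Theorem \ref{approx} associates with $\tilde u$. By Lemma \ref{flatdecay},
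\[
E(\tilde u,\tfrac12)\le E(h,\tfrac12)+C\varepsilon^\kappa\le2^{-1/2}E(h,1)+C\varepsilon^\kappa\le2^{-1/2}E(\tilde u,1)+C\varepsilon^\kappa .
\]
Multiply by $m(r)$ and add $(r/2)^{1/2}$ to both sides. The result is
\[
\frac{m(r/2)}{(r/2)^{1/2}}\le\big(1+Cr^{\kappa(\beta-1/2)}\big)\frac{m(r)}{r^{1/2}} .
\]
Because $\beta>1/2$, the product of these factors over $r=2^{-j}r_0$ converges. Hence $E(u,r)\le Cr^{1/2}$ for these radii. The other radii follow from $E(u,r')\le2^{n/2}E(u,r)$ for $r/2\le r'\le r$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $u$ be a normalized solution. By Section \ref{sec:general}, Campanato's criterion and symmetry, it is enough to show
\begin{equation}\label{goal}
\osc(\nabla u;x,\rho)\le C\rho^{1/2}\qquad\text{for }x\in B^+_{1/4},\ \rho\le1/8 .
\end{equation}
Let $d=\min\{\dist(x,\Gamma(u)),1/8\}>0$, and let $b_\rho$ be the mean of $\partial_nu$ over $B_\rho(x)$. By Theorem \ref{holder}, $|b_\rho|\le C$. We claim that
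\begin{equation}\label{large}
\|\nabla u-b_\rho e_n\|_{B_\rho(x)}\le C\rho^{1/2}\qquad\text{for }d/2\le\rho\le1/8 .
\end{equation}
This is trivial if $d=1/8$. Otherwise $B_\rho(x)\subset B_{3\rho}(z)$ for some $z\in\Gamma(u)$, and it follows from Theorem \ref{decay}. So \eqref{goal} holds for $\rho\ge d/2$.

Now let $\rho<d/2$, and put $v(y)=u(y)-b_dy_n$ and $G=F+b_dAe_n$. The disc $B_d(x)\cap\Pi$, which may be empty, misses $\Gamma(u)$. By \eqref{compl} it is covered by the disjoint relatively open sets $\{u>0\}$ and $\{\sigma_u>0\}$, so it lies in one of them. In the first case $\sigma_u=0$ on the disc, and $\dv(A\nabla v+G)=0$ in $B_d(x)$ by \eqref{jump}. In the second, this equation holds in $B_d^+(x)$ and $v=0$ on the disc. In both cases Schauder's estimate and \eqref{large} give
\[
[\nabla u]_{\beta;B^+_{d/2}(x)}\le C\big(d^{-\beta}\|\nabla v\|_{B_d(x)}+1\big)\le Cd^{1/2-\beta}.
\]
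Therefore $\osc(\nabla u;x,\rho)\le C\rho^\beta d^{1/2-\beta}\le C\rho^{1/2}$. This proves \eqref{goal}, so $\|\nabla u\|_{C^{0,1/2}(B^\pm_{1/4})}\le C$, and Theorem \ref{main} follows. \qed

\end{document}
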